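\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Fluctuations of the capacity of loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fluctuations of the capacity of the first $n$ steps of loop-erased random walk (LERW) on $\Z^d$ for every $d\geq4$. For $d\geq6$, they are Gaussian of order $\sqrt n$. For $d=5$, they are Gaussian of order $\sqrt{n\log n}$, and we compute the limiting variance. For $d=4$, they are of order $n(\log n)^{-5/3}$, and the limit is an explicit negative multiple of the renormalized Green energy of Brownian motion, which is not Gaussian. In each case we obtain a functional limit theorem and convergence of all moments. This sharpens Markering's laws of large numbers to second order.
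\end{abstract}

\section{Introduction}
Section~\ref{sec:background} introduces the model and the earlier work. The limit theorems for $d\geq5$ and $d=4$ are in Sections~\ref{sec:res5} and~\ref{sec:res4}. Section~\ref{sec:sketch} explains the ideas behind them, and Section~\ref{sec:outline} describes how the paper is arranged.

\subsection{Background}\label{sec:background}
\emph{Loop-erased random walk} (LERW), introduced by Lawler \cite{Law80}, describes the branches of the uniform spanning forest. The \emph{capacity} of a branch governs the rate at which other branches attach to it. For this reason it is a key quantity in work on the forest in high dimensions \cite{Hut20} and in dimension four \cite{HS23,HH24,Liu26}.

Let $(S_i)_{i\in\Z}$ be a two-sided simple random walk (SRW) on $\Z^d$ with $S_0=0$, and let $G$ be its Green's function. All intervals of times are intervals of integers. We write $[m]=\{0,\ldots,m-1\}$ and $S(I)=\{S_i:i\in I\}$.

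\begin{definition}[Loop-erased random walk]
Let $I$ be an interval that is bounded below. Let $\tau_0$ be the last time in $I$ at which $S$ visits $S_{\min I}$. As long as $\tau_i+1\in I$, let $\tau_{i+1}$ be the last time in $I$ at which $S$ visits $S_{\tau_i+1}$. The $\tau_i$ are the \emph{retained times} of $I$. We write $L_I=(S_{\tau_i})_{i\geq 0}$ for the loop-erasure and $N_I$ for its number of vertices. The LERW is $\eta:=L_{[0,\infty)}$.
\end{definition}

\begin{definition}[Capacity]
For a finite set $A\subset\Z^d$ and $x\in A$, let $e_A(x)$ be the probability that a SRW from $x$ never returns to $A$. Put $e_A=0$ off $A$. Then $\Ca(A):=\sum_xe_A(x)$.
\end{definition}

There is a constant $\alpha=\alpha_d>0$ such that $N_{[m]}$ is asymptotic in probability to $\alpha m$ if $d\geq5$, and to $\alpha m(\log m)^{-1/3}$ if $d=4$ \cite{Law91,LSW19}. Hutchcroft and Sousi \cite{HS23} found the order of the capacity of four-dimensional LERW and proved deviation estimates for it. Markering \cite{Mar24} then showed that, almost surely,
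\begin{equation}\label{eq:lln}
\Ca(\eta[0,n])\sim\begin{cases}\kappa n,&d\geq5,\\ \kappa n(\log n)^{-2/3},&d=4,\end{cases}
\end{equation}
where $\kappa=\kappa_d$ is expressed through escape probabilities of two-sided LERW. He also showed that for $d=3$ the first-order limit is already random. Recently Liu \cite{Liu26} proved that $\alpha_4\kappa_4=\pi^2/12$. To our knowledge, neither a limit law for the error in \eqref{eq:lln} nor the order of its variance was known in any dimension.

For the range of SRW, these questions have been answered. The law of large numbers for $d\geq 5$ is due to Jain and Orey \cite{JO68}. Asselah, Schapira and Sousi obtained a Gaussian limit for $d\geq6$ \cite{ASS18} and a non-Gaussian limit for $d=4$ \cite{ASS19}, and Schapira \cite{Sch20} settled $d=5$. Erasing loops brings a new difficulty, because a single long loop removes a large part of the path. Long loops are known to dominate the fluctuations of the graph distance and the resistance across the trace, which have stable limits for $d=4,5$ \cite{AOS26}. We show that they do not dominate those of $\Ca(\eta[0,n])$.

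Below, $\Rightarrow$ denotes weak convergence as $n\to\infty$. For processes, it refers to the Skorokhod space $D[0,1]$.

\subsection{Dimensions \texorpdfstring{$d\geq5$}{d>=5}}\label{sec:res5}
Let $v_n=\sqrt{n\log n}$ if $d=5$ and $v_n=\sqrt n$ if $d\geq6$.

\begin{theorem}\label{th:high}
Let $d\geq5$. There exists $\sigma_d\in(0,\infty)$ such that
\[
\left(\frac{\Ca(\eta[0,\lfloor nt\rfloor])-\kappa nt}{v_n}\right)_{t\in[0,1]}\Rightarrow(\sigma_d\beta_t)_{t\in[0,1]},
\]
where $\beta$ is a standard real Brownian motion. At $t=1$ all moments converge, so that $\Var\Ca(\eta[0,n])\sim\sigma_d^2v_n^2$. Moreover,
\[
\sigma_5^2=\frac{5^5}{12\pi^4}\,\alpha_5^3\,\kappa_5^4 .
\]
\end{theorem}

\subsection{Dimension \texorpdfstring{$d=4$}{d=4}}\label{sec:res4}
We first describe the limit. Let $\beta$ now be a standard Brownian motion in $\R^4$. For a dyadic rational $t\in[0,1]$, its \emph{renormalized Green energy} is the $L^2$-limit
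\begin{equation}\label{eq:gamma}
\gamma(t):=\lim_{j\to\infty}\sum_{D\neq D'}\left(\int_D\int_{D'}\frac{du\,du'}{|\beta_u-\beta_{u'}|^2}-\E\int_D\int_{D'}\frac{du\,du'}{|\beta_u-\beta_{u'}|^2}\right).
\end{equation}
The sum is over ordered pairs of distinct dyadic subintervals of $[0,t]$ of length $2^{-j}$. The limit exists because passing from $j$ to $j+1$ adds at most $2^j$ independent centred terms of $L^2$-norm $O(2^{-j})$. The variable $\gamma(1)$ is $2\pi^2$ times the variable $\gamma_G([0,1]^2)$ of \cite{ASS19}, which is shown there to be non-degenerate and non-Gaussian. Our proof shows that $\gamma$ extends continuously to $[0,1]$.

\begin{theorem}\label{th:four}
Let $d=4$. Then $\E\Ca(\eta[0,n])\sim\kappa n(\log n)^{-2/3}$ with $\kappa=\pi^2/(12\alpha)$, and
\[
\left(\frac{(\log n)^{5/3}}{n}\Big(\Ca(\eta[0,\lfloor nt\rfloor])-\E\Ca(\eta[0,\lfloor nt\rfloor])\Big)\right)_{t\in[0,1]}\Rightarrow\left(-\frac{2\kappa}{3}\gamma(t)\right)_{t\in[0,1]}.
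\]
At $t=1$ all moments converge, so that $\Var\Ca(\eta[0,n])\sim\frac49\kappa^2\,\E[\gamma(1)^2]\,n^2(\log n)^{-10/3}$.
\end{theorem}

The relative fluctuations thus have a limit with no unknown constant:
\[
(\log n)\left(\frac{\Ca(\eta[0,n])}{\E\Ca(\eta[0,n])}-1\right)\Rightarrow-\frac23\gamma(1).
\]
For the range of SRW, the corresponding limit is $-\gamma(1)$ \cite{ASS19}.

Our proofs use neither \eqref{eq:lln} nor Liu's identity, and they recover both. Indeed, \eqref{eq:lln} follows from the moment bounds, the Borel--Cantelli lemma along $n=\lfloor e^{\sqrt k}\rfloor$, and monotonicity of capacity.

\subsection{Proof sketch}\label{sec:sketch}
We work in the time of the underlying walk, where disjoint intervals are independent. We study the compensated capacity
\[
Z_I=\Ca(L_I)-\lambda N_I,
\]
where $\lambda$ is the typical capacity per vertex. A long loop changes both terms a great deal, but it should hardly change their difference.

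To justify this, we must bound $Z_J$ on intervals $J$ that are selected by the loops. We therefore estimate $\max_{J\subset I}|Z_J|$, by induction on scales. The induction closes in every $L^p$ because a long loop remains unlikely after conditioning on any one piece of the walk. Next we show that, for adjacent intervals,
\begin{equation}\label{eq:sketch}
Z_{I\cup I'}\approx Z_I+Z_{I'}-2c^2\sum_{i\in I,\,j\in I'}G(S_i-S_j),
\end{equation}
where $c$ is the typical capacity of the loop-erasure per step of $S$. Finally, we compare $\Ca(\eta[0,n])-\lambda n$ with $Z_{[m]}$ for a deterministic time $m$.

\subsubsection{Dimensions \texorpdfstring{$d\geq5$}{d>=5}}
For $d\geq6$, the double sum in \eqref{eq:sketch} is negligible, so $Z$ is close to a sum of independent terms. A switching argument shows that the variance is linear. For $d=5$, each of the $\log m$ scales contributes equally. Here $Z_{[m]}$ is close to a multiple of the centred Green energy of $S$, whose variance we compute by two martingale decompositions.

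\subsubsection{Dimension \texorpdfstring{$d=4$}{d=4}}
Now the largest scales dominate, and the double sums converge to the integrals in \eqref{eq:gamma}. Taking expectations in \eqref{eq:sketch} gives a recursion for $\lambda$, which determines the constants.

\medskip
Several tools are borrowed. The dyadic decomposition is Le Gall's \cite{LG86}; it was applied to capacity in \cite{ASS18,ASS19}, where cross terms are compared with Green sums. The use of cut times comes from \cite[Chapter 7]{Law91}. The moment bound for Green sums follows a standard argument for intersection local times \cite{Che10}. The martingale decompositions are discrete Tanaka formulas in the spirit of \cite{Yor85}. Conditioning on $\eta$ to control the erased loops is related to the typical time of a path in \cite{HS23}.

\subsection{Outline}\label{sec:outline}
Section~\ref{sec:prelim} collects estimates on cut times, lengths and cross terms. Section~\ref{sec:segments} carries out the three steps common to all $d\geq4$. Theorem~\ref{th:high} is proved in Section~\ref{sec:high} and Theorem~\ref{th:four} in Section~\ref{sec:four}.

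\section{Preliminaries}\label{sec:prelim}
Throughout, $d\geq4$. We write $\br x=1+|x|$ and $\overline F=F-\E F$, and $\|\cdot\|_p$ is the $L^p$-norm, with $2\leq p<\infty$. The \emph{steps in $I$} are the increments $S_{i+1}-S_i$ with $i,i+1\in I$. We denote by $S',S''$ further independent SRWs from $0$, and we read $\log m$ as $1$ for $m\leq2$. We use the following scales:
\[
\begin{array}{c|cccc}
 &a(m)&b(m)&h_0(m)&h(m)\\\hline
d=4&\alpha(\log m)^{-1/3}&(\log m)^{-1}&m(\log m)^{-2}&m(\log m)^{-2}\\
d=5&\alpha&1&m^{1/2}&m^\theta\\
d\geq6&\alpha&1&m^{1/4}&m^\theta
\end{array}
\]
Here $\theta\in(\frac12,1)$ is arbitrary if $d\geq5$, and we set $\theta=\frac34$ if $d=4$. Constants implied by $\lesssim$ may depend on $d$, $p$ and $\theta$.

We use standard facts from \cite{LL10} freely. The transition probabilities satisfy $p_k(x)\lesssim(1+k)^{-d/2}$, and hence
\begin{equation}\label{eq:heat}
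\sup_y\E\br{y+S_k}^{-s}\lesssim(1+k)^{-s/2}\qquad(0<s<d).
\end{equation}
Also $G(x)=g_d|x|^{2-d}+O(|x|^{-d})$, with $g_4=2/\pi^2$ and $g_5=5/(4\pi^2)$. A SRW from $x$ hits $A$ with probability $\sum_yG(x-y)e_A(y)$. Consequently,
\begin{equation}\label{eq:latehit}
\P(S'[k,\infty)\cap A\neq\varnothing)\lesssim k^{1-d/2}\Ca(A).
\end{equation}

\subsection{Cut times and the length of the loop-erasure}
An integer $k$ is a \emph{cut time for $I$} if $S(I\cap(-\infty,k])$ and $S(I\cap(k,\infty))$ are disjoint. It is then a cut time for every subinterval of $I$. By a \emph{cut time} we mean a cut time for $[0,\infty)$. Two facts follow directly from the definition of retained times.
\begin{enumerate}[(L1)]
\item If $i\leq j$ are retained times of $I$, then the part of $L_I$ from $S_i$ to $S_j$ is $L_{[i,j]}$, and the part up to $S_j$ is $L_{[\min I,j]}$. Hence, if $I$ is partitioned into intervals $B_1,\ldots,B_K$, then every $L_J$ with $J\subset I$ is a concatenation $L_{J_1}\cdots L_{J_K}$, with possibly empty intervals $J_k\subset B_k\cap J$.
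\item If $k$ is a cut time for $I$, then the retained times of $I$ are those of $I\cap(-\infty,k]$ together with those of $I\cap(k,\infty)$.
\end{enumerate}
Split a finite interval $I$ into adjacent intervals $I^-$ and $I^+$. The \emph{gap} at this junction is $\Gamma=(k_-,k_+]$, where $k_-\leq\max I^-\leq k_+$ are the nearest cut times for $I$. For an interval $J\subset I$, put $J^\pm=J\cap I^\pm$, and let $J_1,J_2,J_3$ be the parts of $J$ in $(-\infty,k_-]$, $\Gamma$ and $(k_+,\infty)$. By (L2),
\begin{equation}\label{eq:gap}
L_J=L_{J_1}L_{J_2}L_{J_3},\qquad L_{J^-}=L_{J_1}L_{J_2^-},\qquad L_{J^+}=L_{J_2^+}L_{J_3}.
\end{equation}

In four dimensions we rely on the following known results.

\begin{theorem}\label{th:inputs}
Let $d=4$.
\begin{enumerate}[(i)]
\item \textup{\cite[Lemma 7.7.4]{Law91}} The probability that $[k-k(\log k)^{-6},k]$ contains no cut time is $O(\log\log k/\log k)$.
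\item \textup{\cite[Theorem 7.7.5]{Law91}, \cite[Theorem 1.1]{LSW19}} The probability $q_k$ that $k$ is a retained time of $[0,\infty)$ satisfies $q_k\sim a(k)$. The number $\rho_m$ of such times in $[m]$ satisfies $\rho_m/(mq_m)\to1$ in probability.
\item \textup{\cite[(1.4)]{ASS19}, \cite[Section 3.1]{HS23}} We have $\E\Ca(S([m]))\asymp\E\Ca(L_{[m]})\asymp m/\log m$.
\end{enumerate}
\end{theorem}

Let us explain the first assertion in (ii), which is also recorded in \cite{Liu26}. What \cite{LSW19} proves is that $\P(S'[1,k]\cap\eta=\varnothing)\sim\alpha(\log k)^{-1/3}$. By reversibility of the law of the loop-erasure \cite[Lemma 7.2.1]{Law91}, $q_k=\P(S'[1,\infty)\cap L_{[0,k]}=\varnothing)$. The two events agree if $[k/2,k]$ contains a cut time, $S'[1,k]$ misses $S[k/2,\infty)$, and $S'[k,\infty)$ misses $S[0,k]$. By (i) and \cite[Proposition 2.1]{LSW19}, this fails with probability $O(\log\log k/\log k)$.

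Let $\cA_m(\eps)$ be the event that every interval in $[2m]$ of length at least $\eps m$ contains a cut time.

\begin{lemma}\label{lem:cut}
If $d\geq5$, an interval of length $r$ contains no cut time with probability $O(r^{-2/5})$, and $\P(\cA_m(\eps)^c)\lesssim\eps^{-7/5}m^{-2/5}$. If $d=4$ and $\eps\geq(\log m)^{-1/2}$, then $\P(\cA_m(\eps)^c)\lesssim(\log m)^{-1/2}\log\log m$.
\end{lemma}
\begin{proof}
For $d\geq5$, a given time is a cut time for $\Z$ with probability $q>0$ \cite[Chapter 3]{Law91}. Divide the interval into $K=\lceil C\log r\rceil$ blocks of length $\ell\asymp r/K$. The midpoint of each block is a cut time for that block with probability at least $q$, independently over the blocks. It is a cut time for its block but not for $\Z$ with probability at most $\sum_{k\geq\ell/3}kp_k(0)\lesssim\ell^{-1/2}$. The first claim follows, since $(1-q)^K+K\ell^{-1/2}\lesssim r^{-2/5}$ for large $C$. The bounds for $\cA_m(\eps)$ follow by a union bound over $O(1/\eps)$ intervals, using Theorem~\ref{th:inputs}(i) if $d=4$.
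\end{proof}

For $|I|=m$, define $\Delta_I=\max_{J\subset I}|N_J-a(m)|J||$ and $N_I^*=\max_{J\subset I}N_J$. Such maxima are always over intervals $J$.

\begin{lemma}\label{lem:length}
We have $\E\Delta_{[m]}\lesssim m^{9/10}$ if $d\geq5$, and $\E\Delta_{[m]}=o(a(m)m)$ if $d=4$. In particular, $\E N_{[m]}\sim a(m)m$.
\end{lemma}
\begin{proof}
Let $d\geq5$. By \eqref{eq:gap}, $|N_J-N_{J^-}-N_{J^+}|\leq|\Gamma|$, and $\E|\Gamma|\lesssim|I|^{3/5}$ by Lemma~\ref{lem:cut}. So $\E N_{[m]}$ is additive up to errors $O(m^{3/5})$. The de Bruijn--Erd\H os lemma gives convergence of $\E N_{[m]}/m$, and repeated doubling gives $\E N_{[m]}=\alpha m+O(m^{3/5})$. Here $\alpha\geq q>0$, because cut times are retained.

Partition $[m]$ into blocks $B$ of length $\ell=\lceil m^{4/5}\rceil$, the last one possibly shorter. Uniformly in $J$, the difference $|N_J-\sum_BN_{J\cap B}|$ is at most the total length of the gaps at the junctions, which has mean $O(m^{4/5})$. Incomplete blocks contribute $O(\ell)$. By Doob's inequality, the maximal partial sum of the variables $N_B-\alpha|B|$ has mean $O(\sqrt{m\ell}+m\ell^{-2/5})$. This proves the claim.

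Let $d=4$. By Theorem~\ref{th:inputs}(ii) and Scheff\'e's lemma, $\rho_m/(a(m)m)\to1$ in $L^1$. Since $\rho_k$ is increasing and $a$ is slowly varying, $\E\max_{k\leq m}|\rho_k-a(m)k|=o(a(m)m)$. Take $\eps=(\log m)^{-1/2}$. On $\cA_m(\eps)$, by (L2), $N_J$ differs from the number of retained times of $[0,\infty)$ in $J$ by $O(\eps m)$. On the complement, $\Delta_{[m]}\lesssim m$. Both $\eps$ and $\P(\cA_m(\eps)^c)$ are $o(a(m))$.
\end{proof}

\begin{lemma}\label{lem:conc}
There is $C$ such that $\Ca(S([m]))\leq Cb(m)m$ and $N^*_{[m]}\leq Ca(m)m$, outside an event of probability at most $C\exp(-m^{1/4})$.
\end{lemma}
\begin{proof}
Both quantities are subadditive over partitions into intervals; for $N^*$ this is (L1). Use blocks of length of order $\sqrt m$. Their contributions are independent and $O(\sqrt m)$. The sums of their means are $O(b(m)m)$ and $O(a(m)m)$, by Theorem~\ref{th:inputs}(iii) and Lemma~\ref{lem:length}. Now apply Hoeffding's inequality.
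\end{proof}

\subsection{Cross terms}
For finite sets $A,B$, the \emph{cross term} is
\begin{equation}\label{eq:chi}
\chi(A,B):=\Ca(A)+\Ca(B)-\Ca(A\cup B)=\lim_{|z|\to\infty}\frac{\P(z+S'\text{ hits both $A$ and $B$})}{G(z)}.
\end{equation}
The second expression shows that $\chi$ is nonnegative, and increasing and subadditive in each argument. For measures $\mu,\nu$ we write $\mu G\nu=\sum_{x,y}\mu(x)G(x-y)\nu(y)$. The next identity is a form of the decomposition in \cite{ASS19}.

\begin{lemma}\label{lem:identity}
Let $\mu_A$ and $\mu_B$ be the restrictions of $e_{A\cup B}$ to $A$ and to $B\setminus A$. Then
\[
\chi(A,B)=\mu_AGe_B+e_AG\mu_B.
\]
Moreover, $\mu_A\leq e_A$ and $\mu_B\leq e_B$, and both $e_A-\mu_A$ and $e_B-\mu_B$ have total mass at most $\chi(A,B)$.
\end{lemma}
\begin{proof}
We have $Ge_E=1$ on $E$ for every finite set $E$. Hence
\[
\Ca(B)=e_{A\cup B}Ge_B=\mu_AGe_B+\mu_B(\Z^d),\qquad\Ca(A)=e_AGe_{A\cup B}=\mu_A(\Z^d)+e_AG\mu_B.
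\]
Adding these gives the identity, and each one separately gives one of the bounds on the mass. The pointwise bounds are clear.
\end{proof}

For disjoint intervals $I,I'$, let
\[
V(I,I')=\sum_{i\in I,\,j\in I'}G(S_i-S_j),\qquad V_s(I,I')=\sum_{i\in I,\,j\in I'}\br{S_i-S_j}^{-s},
\]
and
\[
H_s(I,I')=\max_{A\subset S(I),\,A'\subset S(I')}\sum_{x,y}e_A(x)\br{x-y}^{-s}e_{A'}(y).
\]

\begin{lemma}\label{lem:green}
Let $|I|\leq r$ and $|I'|\leq m$, with $\sqrt m\leq r\leq m$, and let $0<s\leq\frac72$. Then
\[
\|V_s(I,I')\|_p\lesssim(rm)^{1-s/4},\qquad\|H_s(I,I')\|_p\lesssim b(m)^2(rm)^{1-s/4},
\]
where for the second bound we assume $s\leq\frac52$ if $d=4$.
\end{lemma}
\begin{proof}
We may assume that $p$ is an integer. Extending the intervals away from each other, we may also assume that $|I|=r$ and $|I'|=m$. Let $f(x)=\br x^{-(d+s)/2}$, so that $f*f\asymp\br{\cdot}^{-s}$. Condition on the displacement $x$ of $S$ between the two intervals. Then $V_s$ has the law of a variable bounded by a constant times
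\[
\sum_z\Big(\sum_{i<r}f(z-S'_i)\Big)\Big(\sum_{j<m}f(z-x-S''_j)\Big).
\]
Expand the $p$-th power, order the times, and apply Cauchy--Schwarz in $(z_1,\ldots,z_p)$. This gives $\E V_s^p\lesssim\|\psi_r\|_{\ell^2}\|\psi_m\|_{\ell^2}$, where
\[
\psi_r(z_1,\ldots,z_p)=\sum_{0\leq i_1\leq\cdots\leq i_p<r}\E\prod_kf(z_k-S'_{i_k}).
\]
By the Markov property of both walks and \eqref{eq:heat},
\[
\|\psi_r\|^2_{\ell^2}=\sum_{\substack{i_1\leq\cdots\leq i_p<r\\j_1\leq\cdots\leq j_p<r}}\E\prod_k(f*f)(S'_{i_k}-S''_{j_k})\lesssim\Big(\sum_{i,j<r}(1+i+j)^{-s/2}\Big)^p\lesssim r^{(2-s/2)p}.
\]
This proves the first bound. It also proves the second for $d\geq5$, since $H_s\leq V_s$.

Let $d=4$ and $\ell=\lceil m^{1/20}\rceil$. Partition $I$ and $I'$ into blocks with lengths in $[\ell,2\ell]$. By Lemma~\ref{lem:conc}, we may work on the event that $\Ca(S(B))\lesssim b(m)\ell$ for every block $B$. Then $e_A(S(B))\leq\Ca(A\cap S(B))\lesssim b(m)\ell$ for every set $A$.

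Consider blocks $B\subset I$ and $B'\subset I'$. If $S(B)$ and $S(B')$ are at distance at least $\ell$, then all distances between them are comparable, and the pair contributes $O(b(m)^2V_s(B,B'))$ to $H_s$. Otherwise all these distances are at most $5\ell$, and the pair contributes at most $|B||B'|\lesssim\ell^3V_3(B,B')$. Hence $H_s\lesssim b(m)^2V_s+\ell^3V_3$. Finally, $\ell^3(rm)^{1/4}\lesssim b(m)^2(rm)^{3/8}$, because $rm\geq m^{3/2}$.
\end{proof}

Lemma~\ref{lem:identity} gives $\chi(A,B)\leq2e_AGe_B$. Taking $s=\min\{d-2,\frac72\}$ in Lemma~\ref{lem:green}, we obtain
\begin{equation}\label{eq:chibound}
\|\chi(S(I),S(I'))\|_p+b(m)^2\|V(I,I')\|_p\lesssim(r/m)^{1/8}h_0(m).
\end{equation}
We also need a version that is uniform in the splitting point. Let
\[
X_I=\max_k\chi\big(S(I\cap(-\infty,k]),S(I\cap(k,\infty))\big).
\]

\begin{lemma}\label{lem:X}
We have $\|X_{[m]}\|_p\lesssim h_0(m)$.
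\end{lemma}
\begin{proof}
We may assume that $m$ is a power of $2$ and $p>4$. For a dyadic interval $D\subset[m]$, let $\chi_D$ be the cross term of the ranges of its two halves. Any two times $i\leq k<j$ lie in opposite halves of a dyadic interval containing $k$. So \eqref{eq:chi} gives $X_{[m]}\leq\sum_j\max_{|D|=2^{-j}m}\chi_D$. By \eqref{eq:chibound}, $\|X_{[m]}\|_p\lesssim\sum_j2^{j/p}h_0(2^{-j}m)\lesssim h_0(m)$.
\end{proof}

\section{Capacity of loop-erased segments}\label{sec:segments}
This section contains the arguments shared by all $d\geq4$. We prove a maximal inequality in Section~\ref{sec:max}, justify \eqref{eq:sketch} in Section~\ref{sec:split}, and return to $\eta$ in Section~\ref{sec:clock}.

\subsection{A maximal inequality}\label{sec:max}
For $\lambda\in[0,1]$, define
\[
Z_I^\lambda=\Ca(L_I)-\lambda N_I,\qquad M_I^\lambda=\max_{J\subset I}|Z_J^\lambda|,\qquad\lambda_m=\frac{\E\Ca(L_{[m]})}{\E N_{[m]}}.
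\]
The variables $Z_I^\lambda$ and $M_I^\lambda$ are functions of the steps in $I$, and they are bounded by $|I|$. Note that $\E Z^{\lambda_m}_{[m]}=0$. We omit the superscript when $\lambda$ is fixed.

\begin{proposition}\label{prop:max}
We have $\|M_{[m]}^{\lambda_m}\|_p\lesssim h(m)$. Furthermore, $|\lambda_m-\lambda_{m'}|\lesssim h(m)/(a(m)m)$ for $m\leq m'\leq2m$.
\end{proposition}

The proof uses two deterministic bounds.

\begin{lemma}\label{lem:det}
Let $I$ be partitioned into consecutive intervals $B_1,\ldots,B_K$, and let $\Gamma_1,\ldots,\Gamma_{K-1}$ be the gaps of $I$ at the junctions. For every interval $J\subset I$,
\begin{align}
M_J&\leq\sum_{k:\,B_k\cap J\neq\varnothing}M_{B_k}+KX_I,\label{eq:crude}\\
\Big|Z_J-\sum_kZ_{J\cap B_k}\Big|&\leq\sum_{k<K}(3M_{\Gamma_k}+2X_I).\label{eq:fine}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from (L1), since each concatenation costs one cross term, which is at most $X_I$. For the second, \eqref{eq:gap} gives, at a single junction,
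\begin{equation}\label{eq:junction}
\begin{split}
Z_J-Z_{J^-}-Z_{J^+}={}&Z_{J_2}-Z_{J_2^-}-Z_{J_2^+}-\chi(L_{J_1},L_{J_2}\cup L_{J_3})-\chi(L_{J_2},L_{J_3})\\
&+\chi(L_{J_1},L_{J_2^-})+\chi(L_{J_2^+},L_{J_3}).
\end{split}
\end{equation}
This is at most $3M_\Gamma+2X_I$ in absolute value. Split off the blocks one at a time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Fix $p$ and let $U(m)=\|M^{\lambda_m}_{[m]}\|_p$. We have $\E Z^\lambda_{[m]}=(\lambda_m-\lambda)\E N_{[m]}$. So Lemmas~\ref{lem:length} and~\ref{lem:conc} give, for all $\lambda,\lambda'$,
\begin{equation}\label{eq:change}
|\lambda-\lambda_m|\,a(m)m\lesssim\|M^\lambda_{[m]}\|_p,\qquad\|M_{[m]}^\lambda-M_{[m]}^{\lambda'}\|_p\lesssim|\lambda-\lambda'|\,a(m)m.
\end{equation}
In particular,
\begin{equation}\label{eq:best}
U(m)\lesssim\|M^\lambda_{[m]}\|_p\qquad\text{for every }\lambda.
\end{equation}

Let $K\geq2$ be an integer and let $\ell$ be large in terms of $K$. Put $m=K\ell$, $I=[Km]$ and $\lambda=\lambda_m$. Partition $I$ into $K$ \emph{blocks} of length $m$, and also into $K^2$ \emph{cells} of length $\ell$. In this proof, constants do not depend on $K$ unless this is indicated.

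\paragraph{Step 1.} We bound $U':=\|M^\lambda_{[\ell]}\|_p$. By \eqref{eq:crude} and Lemma~\ref{lem:X}, $\|M^{\lambda_\ell}_{[m]}\|_p\lesssim K(U(\ell)+h(m))$. The first part of \eqref{eq:change} then gives $|\lambda_m-\lambda_\ell|\,a(\ell)\ell\lesssim U(\ell)+h(m)$. By the second part,
\[
U'\lesssim U(\ell)+h(m).
\]

\paragraph{Step 2.} Let $\Gamma$ be the gap of $I$ at the junction of two blocks. We claim that
\begin{equation}\label{eq:gapbound}
\|M_\Gamma\|_p\leq3U'+C_Kh(m).
\end{equation}
By \eqref{eq:crude}, $M_\Gamma\leq\sum_DM_D\1_{\{D\cap\Gamma\neq\varnothing\}}+K^2X_I$, where the sum is over cells. The two cells next to the junction contribute at most $2U'$ to the norm. Let $D$ be any other cell, and let $D'$ be the cell next to the junction on the same side. If $D$ meets $\Gamma$, then $D'$ contains no cut time for $I$. We show that this is unlikely even given the steps in $D$.

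Suppose that $D$ lies to the right of $D'$; the other case is symmetric. Let $I_1$ be the part of $I$ up to $\max D'$, let $I_2=I\setminus I_1$, and let $W$ be the middle third of $D'$. Then $D'$ contains a cut time for $I$ if both of the following hold:
\begin{enumerate}[(a)]
\item $W$ contains a cut time for $I_1$;
\item $S(I\cap(-\infty,\max W])$ is disjoint from $S(I_2)$.
\end{enumerate}
Event (a) is independent of the steps in $D$. By Lemma~\ref{lem:cut}, its probability tends to $1$ as $\ell\to\infty$. For (b), condition on all increments after $\max D'$, and apply \eqref{eq:latehit} to the walk run backwards from $\max D'$. The conditional probability of failure is $O(\ell^{1-d/2}\Ca(S(I_2)))$. Now average over the increments outside $D$, using subadditivity of capacity. Given the steps in $D$, event (b) fails with probability at most
\[
C\ell^{1-d/2}\big(\Ca(S(D))+K^2b(\ell)\ell\big).
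\]
On the event $\Ca(S(D))\leq Cb(\ell)\ell$, this tends to $0$, because $b(\ell)\ell^{2-d/2}\to0$. Since $M_D\leq\ell$ is a function of the steps in $D$, Lemma~\ref{lem:conc} yields
\[
\E\big[M_D^p\1_{\{D\cap\Gamma\neq\varnothing\}}\big]\leq o(1)\,(U')^p+O(1),\qquad\ell\to\infty.
\]
Summing the norms over the at most $K^2$ cells proves \eqref{eq:gapbound}.

\paragraph{Step 3.} The variables $Z_B$, with $B$ ranging over the blocks, are independent and centred. The sum $\sum_BZ_{J\cap B}$ consists of a difference of two of their partial sums and at most two incomplete terms. By the inequalities of Doob and Marcinkiewicz--Zygmund,
\[
\Big\|\max_{J\subset I}\Big|\sum_BZ_{J\cap B}\Big|\Big\|_p\lesssim(K^{1/2}+K^{1/p})U(m)\lesssim K^{1/2}U(m).
\]
Combining this with \eqref{eq:fine}, \eqref{eq:best} and Steps 1 and 2, we get
\[
U(K^2\ell)\leq CK^{1/2}U(K\ell)+CKU(\ell)+C_Kh(\ell).
\]
For large $\ell$ we have $h(K\ell)\geq K^\theta h(\ell)$. So $u_j=U(K^j)/h(K^j)$ satisfies, for large $j$,
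\[
u_{j+2}\leq CK^{1/2-\theta}u_{j+1}+CK^{1-2\theta}u_j+C_K.
\]
Since $\theta>\frac12$, we can fix $K$ so that the two coefficients sum to at most $\frac12$. Then $(u_j)$ is bounded.

For $m\leq m'$, \eqref{eq:best} and \eqref{eq:change} with $\lambda=\lambda_{m'}$ give $U(m)\lesssim U(m')$ and $|\lambda_m-\lambda_{m'}|\,a(m)m\lesssim U(m')$. Both claims follow.
\end{proof}

If $d\geq5$, Proposition~\ref{prop:max} shows that $\lambda_m$ converges, with error $O(m^{\theta-1})$. We call the limit $\kappa$; the proof of Theorem~\ref{th:high} will identify it with the constant in \eqref{eq:lln}. It is positive. Indeed, $\Ca(A)\geq|A|^2/\sum_{x,y\in A}G(x-y)$, so by Cauchy--Schwarz and \eqref{eq:heat},
\[
\E\Ca(L_{[m]})\geq\frac{(\E N_{[m]})^2}{\sum_{i,j<m}\E G(S_i-S_j)}\gtrsim m.
\]
From now on, when working at scale $m$, we fix
\[
\lambda=\begin{cases}\kappa,&d\geq5,\\\lambda_m,&d=4,\end{cases}\qquad\qquad c=\lambda a(m)\asymp b(m).
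\]
For $d=4$, the last estimate is Theorem~\ref{th:inputs}(iii). For $d\geq5$, neither $\lambda$ nor $c=\alpha\kappa$ depends on $m$. Proposition~\ref{prop:max} and \eqref{eq:change} imply that
\begin{equation}\label{eq:sub}
\|M_{[\ell]}\|_p\lesssim(\ell/m)^\theta h(m),\qquad\sqrt m\leq\ell\leq4m.
\end{equation}
For $d=4$, this uses $|\lambda_m-\lambda_\ell|\lesssim(1+|\log(m/\ell)|)(\log m)^{-5/3}$.

\subsection{Splitting a segment}\label{sec:split}
The following terms let us treat all dimensions together. A sequence of random variables $R_m$ is \emph{controlled} if $\|R_m\|_p\lesssim h(m)$ for all $p$ and all admissible $\theta$. It is \emph{negligible} if, for every $p$,
\[
\|R_m\|_p=o(h(m))\quad(d=4),\qquad\|R_m\|_p\lesssim m^{1/2-\delta}\text{ for some }\delta=\delta(p)>0\quad(d\geq5).
\]
Events $E_m$ are \emph{likely} if $\P(E_m^c)\to0$, where for $d\geq5$ we require a polynomial rate. If $R_m$ is controlled and $E_m$ is likely, then $R_m\1_{E_m^c}$ is negligible. This follows from Cauchy--Schwarz, with $\theta$ close to $\frac12$ if $d\geq5$.

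A \emph{small parameter} is a sequence $\eps=m^{-\delta}$ with $\delta>0$ sufficiently small if $d\geq5$. If $d=4$, it is a sequence tending to $0$ sufficiently slowly. By Lemma~\ref{lem:cut}, $\cA_m(\eps)$ is then likely.

Our first lemma says that short intervals have little influence. Define
\begin{align*}
\Lambda_m(\eps)&=\max\big\{|Z_J|+\chi(S(J),S([2m]\setminus J)):J\subset[2m],\ |J|\leq\eps m\big\},\\
\Omega_m(\eps)&=\max\big\{|Z_{[k]}-Z_{[k']}|:0\leq k,k'\leq2m,\ |k-k'|\leq\eps m\big\}.
\end{align*}

\begin{lemma}\label{lem:short}
For $m^{-1/2}\leq\eps\leq1$, we have $\|\Lambda_m(\eps)\|_p\lesssim\eps^{1/16}h(m)$. On $\cA_m(\eps)$, we have $\Omega_m(\eps)\leq2\Lambda_m(3\eps)$. In particular, if $\eps$ is a small parameter and $C\geq1$ is fixed, then $\Lambda_m(C\eps)$ and $\Omega_m(C\eps)$ are negligible.
\end{lemma}
\begin{proof}
We may assume $p\geq16$. Choose $O(1/\eps)$ intervals $W\subset[2m]$ of length at most $2\lceil\eps m\rceil$, such that each $J$ in the definition of $\Lambda_m(\eps)$ lies in one of them. The contribution of $J\subset W$ is at most
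\[
M_W+2X_W+\chi(S(W),S([2m]\setminus W)).
\]
By \eqref{eq:sub}, Lemma~\ref{lem:X} and \eqref{eq:chibound}, this has norm $O(\eps^{1/8}h(m))$. Taking the maximum over $W$ costs a factor $O(\eps^{-1/p})$.

Now let $k\leq k'\leq k+\eps m$. On $\cA_m(\eps)$, there is a cut time $j$ with $k-\lceil\eps m\rceil\leq j<k$, where we allow $j=-1$. For $i\in\{k,k'\}$, (L2) gives
\[
Z_{[i]}=Z_{[0,j]}+Z_{(j,i)}-\chi(L_{[0,j]},L_{(j,i)}).
\]
This proves the second claim. For the last one, take $\theta$ close to $\frac12$ if $d\geq5$, and note that $\Omega_m(C\eps)\leq2M_{[2m]}$ is controlled.
\end{proof}

\begin{proposition}\label{prop:split}
Uniformly over adjacent intervals $I,I'\subset[m]$, the variable
\[
Z_{I\cup I'}-Z_I-Z_{I'}+2c^2V(I,I')
\]
is negligible.
\end{proposition}
\begin{proof}
Let $\eps$ be a small parameter, and put $A=L_I$ and $B=L_{I'}$. The variable is $R_1-R_2$, where
\[
R_1=Z_{I\cup I'}-Z_I-Z_{I'}+\chi(A,B),\qquad R_2=\chi(A,B)-2c^2V(I,I').
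\]
Both are controlled, by \eqref{eq:sub} and \eqref{eq:chibound}. So it suffices to estimate them on likely events.

\paragraph{Step 1.} We treat $R_1$ using \eqref{eq:junction} with $J=I\cup I'$. On $\cA_m(\eps)$, the gap $J_2$ has length at most $2\eps m$. By \eqref{eq:gap} and subadditivity of $\chi$, both $\chi(A,B)$ and $\chi(L_{J_1},L_{J_2}\cup L_{J_3})$ are within $2\Lambda_m(2\eps)$ of $\chi(L_{J_1},L_{J_3})$. Every other term on the right of \eqref{eq:junction} is at most $\Lambda_m(2\eps)$ in absolute value. So $R_1$ is negligible by Lemma~\ref{lem:short}.

If $d\geq6$, then $R_2$ is negligible by \eqref{eq:chibound}. For the rest of the proof, let $d\in\{4,5\}$. Writing $b=b(m)$, we then have $h_0(m)=b^2m^{3-d/2}$.

\paragraph{Step 2.} We show that the measures in Lemma~\ref{lem:identity} are almost uniform in time. Let $\nu$ be $e_A$ or $\mu_A$. Put $w_i=\nu(S_i)$ if $i$ is a retained time of $I$, and $w_i=0$ otherwise. We claim that, for every interval $J\subset I$,
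\begin{equation}\label{eq:disc}
\Big|\sum_{i\in J}w_i-c|J|\Big|\leq\Theta:=M_{[m]}+3X_{[m]}+3\lambda(\Delta_{[m]}+1).
\end{equation}
Let $J'$ be the interval spanned by the retained times of $I$ that lie in $J$, and let $A'=L_{J'}$. By (L1), $A'\subset A$ and the sum equals $\nu(A')$. We have $\nu(A')\leq e_A(A')\leq\Ca(A')$. In the other direction, by Lemma~\ref{lem:identity},
\[
\nu(A')\geq\Ca(A)-\Ca(A\setminus A')-\chi(A,B)=\Ca(A')-\chi(A',A\setminus A')-\chi(A,B)\geq\Ca(A')-3X_{[m]}.
\]
Next, $|\Ca(A')-c|J'||\leq M_{[m]}+\lambda\Delta_{[m]}$. Finally, $J\setminus J'$ consists of at most two intervals, each contained in the time interval of an erased loop. The loop-erasure of a loop is one point, so each has length at most $(\Delta_{[m]}+1)/a(m)$. This proves \eqref{eq:disc}.

The same bound holds for the weights $w'$ on $I'$ obtained from $e_B$ or $\mu_B$. By Lemma~\ref{lem:identity}, it now suffices to prove, for any such $w$ and $w'$, that
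\begin{equation}\label{eq:weights}
\sum_{i\in I,\,j\in I'}(w_iw'_j-c^2)\,G(S_i-S_j)
\end{equation}
is negligible on a likely event.

\paragraph{Step 3.} Let $G_\eps=\min\{G,(\eps\sqrt m)^{2-d}\}$ and $s=d-\frac32$. Then
\begin{equation}\label{eq:trunc}
0\leq G(x)-G_\eps(x)\lesssim(\eps\sqrt m)^{1/2}\br x^{-s},\qquad|G_\eps(x)-G_\eps(y)|\lesssim(\eps\sqrt m)^{1-d}|x-y|.
\end{equation}
Replacing $G$ by $G_\eps$ changes \eqref{eq:weights} by $O((\eps\sqrt m)^{1/2}(H_s+b^2V_s))$. By Lemma~\ref{lem:green}, this has norm $O(\eps^{1/2}h_0(m))$, so it is negligible.

Consider the event that
\[
\Theta\leq\eps^{5d}bm\qquad\text{and}\qquad|S_i-S_j|\leq\eps^d\sqrt m\quad\text{for all }i,j\in[m]\text{ with }|i-j|\leq\eps^{4d}m.
\]
It is likely. Indeed, Lemmas~\ref{lem:length} and~\ref{lem:X} and \eqref{eq:sub} give $\E\Theta=o(bm)$ for $d=4$ and $\E\Theta\lesssim m^{9/10}$ for $d=5$. The second condition fails with probability $O(\eps^{4d})$, by Doob's inequality for eighth moments.

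On this event, $w$ and $w'$ have total mass $O(bm)$. Partition $I$ and $I'$ into $O(\eps^{-4d})$ blocks of length at most $\eps^{4d}m$. In \eqref{eq:weights}, with $G_\eps$ in place of $G$, replace each position by the first position of its block. By \eqref{eq:trunc}, the error is at most a constant times
\[
(\eps\sqrt m)^{1-d}\cdot\eps^d\sqrt m\cdot(bm)^2=\eps h_0(m).
\]
By \eqref{eq:disc}, the resulting sum is at most a constant times
\[
(\eps\sqrt m)^{2-d}\cdot\eps^{-4d}\Theta\cdot bm\leq\eps^2h_0(m)
\]
in absolute value. Both bounds are negligible.
\end{proof}

\subsection{Changing the clock}\label{sec:clock}
Given $n$, let $m=\lfloor n/a(n)\rfloor$, and let $\lambda$ be the value fixed above for this $m$. Note that $a(m)m\sim n$.

\begin{proposition}\label{prop:clock}
The variable
\[
\sup_{0\leq t\leq1}\Big|\Ca(\eta[0,\lfloor nt\rfloor])-\lambda(\lfloor nt\rfloor+1)-Z_{[\lfloor mt\rfloor]}\Big|
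\]
is negligible.
\end{proposition}
\begin{proof}
Let $\tau_0<\tau_1<\cdots$ be the retained times of $[0,\infty)$, and put $\tau_{-1}=-1$. By (L1), $\Ca(\eta[0,k])-\lambda(k+1)=Z_{[0,\tau_k]}$.

Let $\eps$ be a small parameter. The event $\cA_m(\eps)\cap\{\Delta_{[2m]}\leq\eps n\}$ is likely, by Lemmas~\ref{lem:cut} and~\ref{lem:length}. On it, each cut time $j\in[2m]$ equals $\tau_k$ with $k=N_{[0,j]}-1=nj/m+O(\eps n)$. The cut times are $\eps m$-dense in $[2m]$ and $\tau$ is increasing. Hence $\tau_{\lfloor nt\rfloor}=mt+O(\eps m)$, uniformly in $t\leq1$. So on this event the variable is at most $\Omega_m(C\eps)$, which is negligible.

It remains to show that $Z^*:=\max_{k\leq n}|Z_{[0,\tau_k]}|$ is controlled. The point is that $Z^*$ is a function of $\eta[0,n]$, so we may discard the event that a long loop was erased.

The probability that $\eta[0,n]=\omega$ is a sum over the loops erased at $\omega_0,\ldots,\omega_n$, and this sum factorizes. The loop at $\omega_i$ is only required to avoid $\omega_0,\ldots,\omega_{i-1}$. The total weight of such loops is at least $1$, because the trivial loop is allowed. Hence $\P(\tau_i-\tau_{i-1}-1=k\mid\eta[0,n])\leq p_k(0)$ for $i\leq n$. The event $\mathcal L=\{\tau_i-\tau_{i-1}\leq2m\text{ for all }i\leq n\}$ therefore satisfies
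\[
\P(\mathcal L^c\mid\eta[0,n])\leq Cnm^{1-d/2}\leq\tfrac12
\]
for large $n$. Thus $\E[(Z^*)^p]\leq2\E[(Z^*)^p\1_{\mathcal L}]$.

Partition $[0,\infty)$ into blocks of length $6m$. On $\mathcal L\cap\{\tau_n\geq6jm\}$, each of the first $j$ blocks $B$ contains some $\tau_i$ in its first third and some $\tau_{i'}$ in its last third, with $i,i'\leq n$. The interval $[\tau_i,\tau_{i'}]$ has length at least $2m$, while $N_{[\tau_i,\tau_{i'}]}\leq n+1$ by (L1). So $\Delta_B\geq n/2$ for large $n$. These events are independent over the blocks, and they have probability $o(1)$ by Lemma~\ref{lem:length}. Hence $\P(\mathcal L,\,\tau_n\geq6jm)\leq e^{-j}$ for all $j\geq 0$, once $n$ is large.

By \eqref{eq:crude}, \eqref{eq:sub} and Lemma~\ref{lem:X}, $\|M_{[jm]}\|_{2p}\lesssim j^2h(m)$. Cauchy--Schwarz now gives
\[
\E[(Z^*)^p]\leq2\sum_{j\geq0}e^{-j/2}\|M_{[6(j+1)m]}\|_{2p}^p\lesssim h(m)^p.\qedhere
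\]
\end{proof}

\section{Capacity of LERW in high dimensions}\label{sec:high}
Let $d\geq5$. We find the variance of $Z_{[m]}$ for $d\geq6$ in Section~\ref{sec:var6} and for $d=5$ in Section~\ref{sec:var5}. Theorem~\ref{th:high} is then proved in Section~\ref{sec:proofhigh}.

By Proposition~\ref{prop:split} and \eqref{eq:chibound}, adjacent intervals satisfy
\begin{equation}\label{eq:add}
\|Z_{I\cup I'}-Z_I-Z_{I'}\|_p\lesssim|I\cup I'|^\zeta,
\end{equation}
with $\zeta=\frac12$ if $d=5$ and some $\zeta=\zeta(p)<\frac12$ if $d\geq6$. Such a bound can be summed over scales as follows.

\begin{lemma}\label{lem:dyadic}
Let $F_I$ be a function of the steps in $I$, the same for all translates of $I$, which satisfies \eqref{eq:add} for some $\zeta\leq\frac12$. Partition $[m]$ into blocks $B$ of length $\ell\leq m$, the last one possibly shorter. Then
\[
\Big\|\overline F_{[m]}-\sum_B\overline F_B\Big\|_p\lesssim\begin{cases}\sqrt m\,\ell^{\zeta-1/2},&\zeta<\frac12,\\\sqrt m\,\log(2m/\ell),&\zeta=\frac12.\end{cases}
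\]
\end{lemma}
\begin{proof}
Merge neighbouring blocks in pairs, and repeat. Round $j$ produces $O(m/(2^j\ell))$ independent centred errors, each of norm $O((2^j\ell)^\zeta)$. By the Marcinkiewicz--Zygmund inequality, their sum has norm $O(\sqrt m\,(2^j\ell)^{\zeta-1/2})$. Sum over the $O(\log(2m/\ell))$ rounds.
\end{proof}

\subsection{The variance for \texorpdfstring{$d\geq6$}{d>=6}}\label{sec:var6}
\begin{proposition}\label{prop:var6}
If $d\geq6$, then $\Var(Z_{[m]})/m$ converges to a limit in $(0,\infty)$.
\end{proposition}
\begin{proof}
Let $s_m=\|\overline Z_{[m]}\|_2/\sqrt m$. By Lemma~\ref{lem:dyadic}, $\limsup_m|s_m-s_\ell|\lesssim\ell^{\zeta-1/2}$ for every $\ell$. So $s_m$ has a finite limit. To show that it is positive, we find many places where the path can be switched so as to decrease $Z$.

Let $\Pi=\{0,\ldots,R\}^d$ with $R$ even. Since $\kappa>0$ and $\Ca(\Pi)\lesssim R^{d-2}$, we can fix $R$ so that
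\begin{equation}\label{eq:box}
\kappa(|\Pi|-dR-1)\geq\Ca(\Pi)+1.
\end{equation}
As $R$ is even, $\Pi$ has a Hamiltonian path $\pi$ from $0$ to $(R,\ldots,R)$. Its number of steps $r=|\Pi|-1$ is even. Define two paths:
\begin{itemize}
\item $\omega_0$ follows $\pi$, retraces it back to $0$, and then takes a shortest route to $(R,\ldots,R)$;
\item $\omega_1$ oscillates along the first edge of $\pi$ for $r+dR$ steps, and then follows $\pi$.
\end{itemize}
They have the same number of steps $2r+dR$, the same endpoints, and the same range $\Pi$. Their loop-erasures have $dR+1$ and $|\Pi|$ vertices, respectively.

Divide $[m]$ into blocks of $2r+dR+1$ times, ignoring any remainder. Call a block $B$ \emph{special} if its steps are those of $\omega_0$ or $\omega_1$. Call it \emph{free} if, in addition, $\min B-1$ and $\max B$ are cut times for $[m]$. Let $\mathcal G$ be generated by the set of special blocks and all increments other than the steps in those blocks. Given $\mathcal G$, the choices between $\omega_0$ and $\omega_1$ are independent fair bits. They do not affect the range of any block, so the set of free blocks is $\mathcal G$-measurable.

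By (L2), switching a free block $B$ from $\omega_0$ to $\omega_1$ changes only the part $L_B$ of $L_{[m]}$. This changes the capacity by at most $\Ca(\Pi)$. By \eqref{eq:box}, it therefore decreases $Z_{[m]}$ by at least $1$, whatever the other bits are. Bessel's inequality for the bits gives
\[
\Var(Z_{[m]})\geq\E\Var(Z_{[m]}\mid\mathcal G)\geq\tfrac14\,\E[\text{number of free blocks}].
\]

It remains to see that a block is free with probability bounded below. Require it to be special, and require the $T$ increments before it and the $T$ increments after it to equal the first unit vector. This has positive probability. Call the rest of the two-sided walk the far past and the far future. The block is free provided that these avoid the box and each other, and that each avoids the straight segment on the opposite side. The expected number of such intersections is
\[
O\big((|\Pi|+T)T^{2-d}+T^{4-d}\big),
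\]
which is below $\frac12$ for large $T$.
\end{proof}

\subsection{The variance for \texorpdfstring{$d=5$}{d=5}}\label{sec:var5}
\begin{proposition}\label{prop:var5}
If $d=5$, then $\Var(Z_{[m]})\sim\dfrac{5^5c^4}{12\pi^4}\,m\log m$.
\end{proposition}
\begin{proof}
Let $P$ be the transition operator of SRW. Put $\varphi(x)=25/(4\pi^2|x|)$ and $g=\varphi-P\varphi$. All functions that are singular at $0$ are given the value $0$ there. The Laplacian of $|x|^{-1}$ in $\R^5$ is $-2|x|^{-3}$, so Taylor's formula gives $g(x)=G(x)+O(\br x^{-5})$.

Let $Q_I=\sum_{i,j\in I,\,i\leq j}g(S_j-S_i)$. For adjacent intervals,
\[
Q_{I\cup I'}-Q_I-Q_{I'}=V(I,I')+O(V_{7/2}(I,I')).
\]
By Proposition~\ref{prop:split} and Lemma~\ref{lem:green}, $F=Z+2c^2Q$ satisfies \eqref{eq:add} with some $\zeta<\frac12$. Lemma~\ref{lem:dyadic} with $\ell=1$ gives
\begin{equation}\label{eq:energy}
\|\overline Z_{[m]}+2c^2\overline Q_{[m]}\|_2\lesssim\sqrt m.
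\end{equation}

We now compute the variance of $Q_{[m]}$. Telescoping in $j$, we have
\[
Q_{[m]}=\sum_{j<m}D_j-\sum_{i<m}\varphi(S_m-S_i),\qquad D_j=\sum_{i=0}^j\big(\varphi(S_{j+1}-S_i)-P\varphi(S_j-S_i)\big).
\]
The $D_j$ are martingale differences, and the last sum in $Q_{[m]}$ has $L^2$-norm $O(\sqrt m)$ by \eqref{eq:heat}. Furthermore,
\[
D_j=(S_{j+1}-S_j)\cdot\sum_{i=0}^j\nabla\varphi(S_j-S_i)+O\Big(\sum_{i=0}^j\br{S_j-S_i}^{-3}\Big).
\]
The error is bounded in $L^2$, because $\|\br{S_k}^{-3}\|_2\lesssim(1+k)^{-5/4}$. Reversing time, we obtain
\[
\|D_j\|_2=\frac{25}{4\pi^2\sqrt5}\,\|Y_j\|_2+O(1),\qquad Y_j=\sum_{k=0}^j\frac{S_k}{|S_k|^3}.
\]

We telescope once more, with $\psi(x)=x/|x|$. Its Laplacian is $-4x/|x|^3$, so $\psi-P\psi=\frac25x/|x|^3+O(\br x^{-4})$. Hence $\frac25Y_j$ differs from the martingale $\sum_{k\leq j}(\psi(S_{k+1})-P\psi(S_k))$ by a term that is bounded in $L^2$. The Jacobian of $\psi$ has squared Hilbert--Schmidt norm $4/|x|^2$. Therefore
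\[
\E|\psi(S_{k+1})-P\psi(S_k)|^2=\frac45\,\E|S_k|^{-2}+O\big((1+k)^{-3/2}\big)\sim\frac45\cdot\frac5{3k},
\]
by the central limit theorem and the uniform integrability provided by \eqref{eq:heat}. It follows that $\E|Y_j|^2\sim\frac{25}3\log j$, and so $\E D_j^2\sim\frac{5^5}{48\pi^4}\log j$. Thus $\Var(Q_{[m]})\sim\frac{5^5}{48\pi^4}m\log m$, and \eqref{eq:energy} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:high}}\label{sec:proofhigh}
By Propositions~\ref{prop:var6} and~\ref{prop:var5}, $\Var(Z_{[m]})\sim\widetilde\sigma^2v_m^2$ for some $\widetilde\sigma>0$.

\paragraph{Step 1.} We show that the mean is small. By \eqref{eq:add}, $|\E Z_{[2m]}-2\E Z_{[m]}|\lesssim m^\zeta$. Also $2^{-j}\E Z_{[2^jm]}\to0$ as $j\to\infty$, by the definition of $\kappa$. Summing over $j$ gives $|\E Z_{[m]}|\lesssim m^\zeta=o(v_m)$.

\paragraph{Step 2.} We prove a central limit theorem for $Z_{[m]}$. Let $p\geq4$, and use blocks $B$ of length $\ell=\lfloor m(\log m)^{-3}\rfloor$. By Lemma~\ref{lem:dyadic},
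\[
\Big\|\overline Z_{[m]}-\sum_B\overline Z_B\Big\|_p=o(v_m).
\]
The same lemma, with blocks of length $1$, gives $\|\overline Z_B\|_p\lesssim v_\ell\sqrt{\log\ell}$. Hence
\[
\sum_B\E|\overline Z_B|^p\lesssim v_m^p(\log m)^{3-p}=o(v_m^p).
\]
Lyapunov's theorem and Step 1 show that $Z_{[m]}/v_m$ converges in law to a centred Gaussian of variance $\widetilde\sigma^2$. Rosenthal's inequality gives $\|Z_{[m]}\|_p\lesssim v_m$, so all moments converge.

\paragraph{Step 3.} We pass to the process $t\mapsto Z_{[\lfloor mt\rfloor]}/v_m$. Its finite-dimensional laws converge to those of $\widetilde\sigma\beta$, by Step 2, \eqref{eq:add} and the independence of disjoint intervals.

For tightness, let $\eps=m^{-\delta}$ be a small parameter and let $K=\lfloor1/\eps\rfloor$. Let $k<k'$ be points of the grid $\{\lfloor jm/K\rfloor:0\leq j\leq K\}$. If $\delta$ is small enough, the error in Proposition~\ref{prop:split} has $L^{16}$-norm $O(\eps^{1/8}\sqrt m)$. Together with \eqref{eq:chibound} and Step 2, this gives
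\[
\|Z_{[k']}-Z_{[k]}\|_{16}\lesssim\Big(\frac{k'-k}m\Big)^{1/8}v_m.
\]
By Kolmogorov's criterion, the linear interpolation of the process along the grid is tight. By Lemma~\ref{lem:short}, it is uniformly within $\Omega_m(2\eps)/v_m$ of the process, and this tends to $0$ in probability.

Finally, apply Proposition~\ref{prop:clock} with $m=\lfloor n/\alpha\rfloor$. Since $v_m^2\sim v_n^2/\alpha$, the theorem holds with $\sigma_d^2=\widetilde\sigma^2/\alpha$. For $d=5$, Proposition~\ref{prop:var5} and $c=\alpha\kappa$ give the stated value. \qed

\section{Capacity of LERW in four dimensions}\label{sec:four}
Let $d=4$. We determine the asymptotics of $\lambda_m$ in Section~\ref{sec:mean} and prove Theorem~\ref{th:four} in Section~\ref{sec:prooffour}.

\subsection{The capacity per vertex}\label{sec:mean}
\begin{proposition}\label{prop:mean}
We have $\lambda_m\sim\dfrac{\pi^2}{12\alpha}(\log m)^{-2/3}$. Equivalently, $c\sim\dfrac{\pi^2}{12\log m}$.
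\end{proposition}
\begin{proof}
By the local central limit theorem, $\E G(S_k)=\sum_{j\geq k}p_j(0)\sim4/(\pi^2k)$. Therefore
\[
\E V([m],[m,2m))\sim\frac{4m}{\pi^2}\int_0^1\int_0^1\frac{du\,du'}{u+u'}=\frac{8\log2}{\pi^2}\,m.
\]
Apply Proposition~\ref{prop:split} at scale $2m$ to these two intervals, and take expectations. With $\lambda=\lambda_{2m}$, we have $\E Z_{[2m]}=0$ and $\E Z_{[m]}=(\lambda_m-\lambda_{2m})\E N_{[m]}$. Hence
\[
(\lambda_m-\lambda_{2m})\E N_{[m]}=\lambda_{2m}^2a(2m)^2\,\E V([m],[m,2m))+o(h(m)).
\]
The first term on the right is of order $h(m)$, because $c\asymp1/\log m$. It follows that
\[
\lambda_m-\lambda_{2m}\sim\frac{8\log2}{\pi^2}\,a(m)\lambda_{2m}^2.
\]
In particular $\lambda_m\sim\lambda_{2m}$, and so
\[
\frac1{\lambda_{2m}}-\frac1{\lambda_m}\sim\frac{8\alpha\log2}{\pi^2}(\log m)^{-1/3}.
\]
Summing over powers of $2$ gives $1/\lambda_m\sim\frac{12\alpha}{\pi^2}(\log m)^{2/3}$ along those powers. Proposition~\ref{prop:max} extends this to all $m$.
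\end{proof}

\subsection{Proof of Theorem~\ref{th:four}}\label{sec:prooffour}
We first show that, as $m\to\infty$,
\begin{equation}\label{eq:limitZ}
\big(\overline Z_{[\lfloor mt\rfloor]}/h(m)\big)_{t\in[0,1]}\Rightarrow\Big(-\frac{\pi^2}{18}\gamma(t)\Big)_{t\in[0,1]}.
\end{equation}

\paragraph{Step 1.} We identify the finite-dimensional laws at dyadic times. Fix $K=2^j$ and let $B_i=[\lfloor(i-1)m/K\rfloor,\lfloor im/K\rfloor)$. By repeated use of Proposition~\ref{prop:split}, for every $k\leq K$,
\begin{equation}\label{eq:blocks}
\overline Z_{[\lfloor km/K\rfloor]}=\sum_{i\leq k}\overline Z_{B_i}-c^2\sum_{\substack{i,i'\leq k\\i\neq i'}}\overline V(B_i,B_{i'})+o(h(m))\qquad\text{in }L^2.
\end{equation}
By independence and \eqref{eq:sub} with $\theta=\frac34$, the first sum has $L^2$-norm $O(K^{-1/4}h(m))$.

The process $2S_{\lfloor mu\rfloor}/\sqrt m$ converges weakly to $\beta$, and $G(x)\sim2/(\pi^2|x|^2)$. We claim that, jointly in $i\neq i'$ and with convergence of means,
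\[
\frac{V(B_i,B_{i'})}m\Rightarrow\frac8{\pi^2}\int_{(i-1)/K}^{i/K}\int_{(i'-1)/K}^{i'/K}\frac{du\,du'}{|\beta_u-\beta_{u'}|^2}.
\]
For fixed $\eps>0$, Donsker's theorem gives the corresponding statement for $G_\eps$ and the bounded continuous kernel $\min\{8/(\pi^2|x|^2),\eps^{-2}\}$. Removing the truncation changes the left side by $O(\eps^{1/2})$ in $L^2$, by \eqref{eq:trunc} and Lemma~\ref{lem:green}. On the right side it is removed by monotone convergence. This proves the claim.

By Proposition~\ref{prop:mean}, $\frac8{\pi^2}c^2m\sim\frac{\pi^2}{18}h(m)$. Let $m\to\infty$ and then $j\to\infty$ in \eqref{eq:blocks}. By \eqref{eq:gamma}, we obtain \eqref{eq:limitZ} jointly at any finite set of dyadic times.

\paragraph{Step 2.} We prove tightness. For fixed $\eps>0$, the event $\cA_m(\eps)$ is likely and $\Omega_m(\eps)$ is controlled. So Lemma~\ref{lem:short} gives
\[
\limsup_{m\to\infty}\frac{\E\,\Omega_m(\eps)}{h(m)}\lesssim\eps^{1/16}.
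\]
This bounds the modulus of continuity both of $Z_{[\lfloor mt\rfloor]}/h(m)$ and of its mean. Hence the centred processes are tight, and their limit points are continuous. Together with Step 1, this proves \eqref{eq:limitZ}, and shows that $\gamma$ has a continuous extension. All moments converge at $t=1$, by Proposition~\ref{prop:max}.

\paragraph{Step 3.} Take $m=\lfloor n/a(n)\rfloor$, so that $h(m)\sim\alpha^{-1}n(\log n)^{-5/3}$. Since $\E Z_{[m]}=0$, Propositions~\ref{prop:clock} and~\ref{prop:mean} give
\[
\E\Ca(\eta[0,n])=\lambda_m(n+1)+o(h(m))\sim\frac{\pi^2}{12\alpha}\,n(\log n)^{-2/3}.
\]
Proposition~\ref{prop:clock} also shows that the supremum over $t\in[0,1]$ of
\[
\Big|\Ca(\eta[0,\lfloor nt\rfloor])-\E\Ca(\eta[0,\lfloor nt\rfloor])-\overline Z_{[\lfloor mt\rfloor]}\Big|
\]
is $o(h(m))$ in every $L^p$. The theorem now follows from \eqref{eq:limitZ}, because $\pi^2/(18\alpha)=2\kappa/3$. \qed

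\end{document}
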